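\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{A nonlinear screening algorithm for all-sky searches for periodic gravitational waves at the optimal sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algorithm for all-sky searches for periodic gravitational waves in which one table lookup decides whether any template in a large patch of parameter space responds to the data. It applies to any smooth ephemeris. For a search with $N$ templates over frequency, spin-down and sky position, and for signals of energy $R$, it needs at most of order $N(\ln\ln N)^{14}/(R^{10}\ln^4N)$ operations. This holds down to $R=(1+\epsilon)\ln N$, whereas no test can detect signals with $R=(1-\epsilon)\ln N$. We prove that coherent pruning and banks of quadratic statistics, stack-slide among them, need $N/R^{10+o(1)}$ operations, and that the four-fold product of shifted time series (J.~Sylvestre, gr-qc/0102019) needs $N/R^{11+o(1)}$. At the detection limit the new algorithm is therefore faster than these methods by $(\ln N)^{4-o(1)}$ and $(\ln N)^{3-o(1)}$, respectively. Its cost is also nearly optimal among screens built from arbitrary nonlinear tests on $\ln N$ channels each. The results are asymptotic in $N$ and assume stationary Gaussian noise.
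\end{abstract}
\maketitle

\section*{Introduction}

Rotating neutron stars that have no electromagnetic counterpart can be found in interferometer data only by searching over their frequency, spin-down and position in the sky. The matched filter for such a star is known \cite{JKS}, but a year of data resolves too many templates for each to be evaluated. The sensitivity of all-sky searches \cite{O4} is thus set by computing power, and an algorithm is judged by its cost at a given sensitivity.

Most searches combine short coherent segments. This is the principle of the stack-slide technique \cite{BC} and of the Hough transform \cite{Hough}, and the cross-correlation \cite{CC} and loosely coherent \cite{Dergachev} methods generalize it. The choice of segments and of follow-up stages has been optimized in \cite{CGK,MBR,PS}. The best scaling that we know of in the literature is that of the pruning method of Kumar and Zackay \cite{KZ}, developed for radio pulsars. It extends coherent templates in time and discards the unpromising ones, so that its cost is about the size of the bank on the interval in which the signal-to-noise ratio reaches one. Let $N$ be the number of templates for the whole observation, $D$ the number of phase parameters, and $R$ the signal energy in units of the noise. That cost is then of order $N/R^{\gamma}$, where
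\begin{equation}
\gamma=D(D+1)/2 .
\end{equation}

Sylvestre \cite{Syl} proposed to use a nonlinear operation to treat many templates at once. For a circular orbit, the product of four copies of the data, shifted by half a day and half a year, has no Doppler modulation. The product also mixes the noise, and he found about 30\% of the stack-slide sensitivity at equal cost. He left open whether narrow-band searches would be more favorable. A two-fold product has since been studied in \cite{Tinto,RDT}.

We keep the aim of \cite{Syl} but change the nonlinear operation. All the operations that mix different times will be linear, so the noise stays white. They reduce the data relevant to a patch of about $(\ln N)^D$ templates to a single machine word. The nonlinear step, which is the maximum over the patch, is then read from a table addressed by that word. This lowers the cost of pruning by a further factor $(\ln N)^{D-o(1)}$ without loss of sensitivity.

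The ingredients have precedents. Screening on a short window is the idea of \cite{KZ}. Our demodulation tree is a simple relative of butterfly algorithms \cite{CDY}. Tabulating a function of a short word is the method of \cite{FourR}, and it was applied to nearest-neighbor queries in \cite{KOR}. What we add to these works is a way to form and test each patch in constant amortized time, and lower bounds which show that the established methods cannot match the resulting cost.

Section~\ref{algorithm} states the main result, which is proved in sections~\ref{implementation} and \ref{sensitivity}. Section~\ref{comparison} proves the lower bounds and compares the methods.

\section{Algorithm}\label{algorithm}

We measure time in units of the observation length $T$ and model the whitened analytic signal by
\begin{equation}
dX(t)=\sqrt R\,e^{i\phi_0}s_\theta(t)\,dt+dZ(t),\qquad s_\theta(t)=e^{iL\Phi(\theta,t)},\qquad 0\le t\le1 .
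\end{equation}
Here $\phi_0$ is unknown and $Z$ is complex white noise. For a filter $w$ of unit norm, $\int\bar w\,dZ$ is a circular Gaussian variable of unit variance, whose power exceeds $x$ with probability $e^{-x}$. As in \cite{Syl} the amplitude is constant; the beam pattern is restored at the end of section~\ref{sensitivity}.

The parameter $\theta$ ranges over a fixed box $\PP\subset\mathbb R^D$ with $D\ge3$, and $\Phi$ is a fixed smooth function on a neighborhood of $\PP\times[0,1]$. For an isolated star,
\begin{equation}
L\Phi=2\pi\left(f\tau+\tfrac12\dot f\tau^2\right),\qquad \tau=Tt+\mathbf n\cdot\mathbf r/c,\qquad L=2\pi f_{\max}T, \label{eq:star}
\end{equation}
where $\mathbf r$ is the true barycentric position of the detector. The parameters are $f/f_{\max}$, $\dot fT/f_{\max}$ and two coordinates of the direction $\mathbf n$, and finitely many boxes cover the sky. In this case $D=4$ and $\gamma=10$. Further spin-down terms or binary orbital elements only increase $D$.

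We write
\begin{equation}
N=L^D,\qquad \Lambda=\ln N ,
\end{equation}
so that $N$ is the size of a coherent bank up to a geometrical constant. All limits are for $L\to\infty$. Constants denoted by $C$, or implied by $O(\cdot)$, may depend on $\Phi$, $\PP$ and fixed exponents, but not on $L$ or $R$.

The input consists of the integrals of $dX$ over $n$ equal bins, where $n$ is the power of two with $L^{21/20}\le n<2L^{21/20}$. Costs refer to the usual random-access machine with words of $O(\Lambda)$ bits. An arithmetic operation, a memory access, or a value of an elementary function or of the ephemeris counts as one operation. Round-off at full word precision is an arbitrarily high inverse power of $L$, and we ignore it. All coarser rounding is accounted for.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $0<\epsilon\le1$, and let $(1+\epsilon)\Lambda\le R\le L^{1/(40D)}$. There is a deterministic test that uses, on every input and including the construction of its tables, at most}
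\begin{equation}
C\,\frac{N\,(\ln\Lambda)^{\gamma+D}}{R^{\gamma}\,\Lambda^{D}} \label{eq:main}
\end{equation}
\emph{operations. Its false alarm probability tends to zero. Its false dismissal probability tends to zero uniformly over $\theta$, $\phi_0$ and all signal energies of at least $R$.}
\medskip

We first choose coordinates adapted to a short window. Divide $\PP$ into $O(L^{3D/5})$ cubes of side $L^{-3/5}$, called regions, which are processed one at a time. In the region centered on $\theta_0$,
\begin{equation}
L\Phi(\theta,t)=L\Phi(\theta_0,t)+\xi\cdot g(t)+O(L^{-1/5}),
\end{equation}
with $\xi=L(\theta-\theta_0)$ and $g=\nabla_\theta\Phi(\theta_0,\cdot)$. A QR factorization of the matrix with columns $g'(0),\dots,g^{(D)}(0)$ gives an orthogonal matrix $U$ such that $(Ug)_j^{(i)}(0)=0$ for $1\le i<j$.

Let $\delta$ be a power of two with $L^{-1/(40D)}\le\delta\le1$. For the window $[0,\delta]$ we define
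\begin{equation}
v_j=\delta^j(U\xi)_j,\qquad G_j(u)=\delta^{-j}\left[(Ug)_j(\delta u)-(Ug)_j(0)\right],\qquad 0\le u\le1 .
\end{equation}
By Taylor's theorem $G_j$ and $G_j'$ are bounded independently of $\delta$. On the window, the signal phase is equal, up to a constant and an error $O(L^{-1/5})$, to
\begin{equation}
\varphi_v(t)=L\Phi(\theta_0,t)+v\cdot G(t/\delta).
\end{equation}
The region lies well inside the box
\begin{equation}
|v_j|\le\sqrt D\,L^{2/5}\delta^j,\qquad j=1,\dots,D, \label{eq:box}
\end{equation}
whose volume is $O(L^{2D/5}\delta^\gamma)$. The factor $\delta^\gamma$ is the gain that pruning exploits. Our additional gain comes from the fact that a cube of side $m$ in these coordinates contains of order $m^D$ templates, while its response to the data is described by only $O(m)$ numbers.

\subsection{Implementation}\label{implementation}

\emph{The demodulation tree.} The tree depends on the window $\delta$, a leaf size $m$ and a power of two $K$. We will have $m\le K\le m^2$ and $K\le\Lambda^{O(1)}$. A node of level $\ell$ is a cube of side $2^\ell m$ in the coordinates $v$. It stores a vector $y$ with $K_\ell=4^\ell K$ entries, one for each of $K_\ell$ equal blocks of the window. The leaves have $\ell=0$.

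The roots tile the box (\ref{eq:box}). Their side $S=2^{\ell_*}m$ is chosen so that $L^{2/5}\delta^D/2<S\le L^{2/5}\delta^D$. Then $K_{\ell_*}\le L^{4/5}\le n\delta$, so every block is a union of input bins. For a root centered on $v_*$ we compute
\begin{equation}
y_k=\left(\frac{K_{\ell_*}}{\delta}\right)^{1/2}\sum_{b\,\in\,\text{block }k}e^{-i\varphi_{v_*}(t_b)}\int_b dX ,
\end{equation}
where $t_b$ is the midpoint of bin $b$. Every node has $2^D$ children. The child whose center is displaced by $d$ receives
\begin{equation}
y'_k=\frac12\sum_{j=4k-3}^{4k}e^{-i\,d\cdot G(u_j)}\,y_j , \label{eq:step}
\end{equation}
where $u_j$ is the midpoint of the parent's block $j$ in the variable $u=t/\delta$. This map has operator norm one. Finally, for a point $v$ in the leaf centered on $v_0$, the statistic is
\begin{equation}
\zeta(v)=K^{-1/2}\sum_{k=1}^K e^{-i(v-v_0)\cdot G(u_k)}\,y_k . \label{eq:zeta}
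\end{equation}

Each of these steps multiplies the data by phase factors and adds disjoint blocks. Hence, in noise, every $y_k$ is a unit circular Gaussian variable, and
\begin{equation}
\zeta(v)=\delta^{-1/2}\int_0^\delta e^{-i\tilde\varphi(t)}\,dX(t)
\end{equation}
exactly, for a real function $\tilde\varphi$ that does not depend on the data.

We compare $\tilde\varphi$ with $\varphi_v$. Using bin midpoints at the root causes an error $O(L/n)=O(L^{-1/20})$. The step into level $\ell$ adds $O(2^\ell m/K_{\ell+1})=O(2^{-\ell}m/K)$, which is summable over $\ell$, and eq.~(\ref{eq:zeta}) adds $O(m/K)$. Suppose now that a signal of energy at least $R$ has coordinates within $a$ of $v$, component by component. Its phase differs from $\tilde\varphi$ by a constant plus a function bounded by
\begin{equation}
\beta=C_0\,(m/K+a)+O(L^{-1/20}), \label{eq:beta}
\end{equation}
with a fixed $C_0\ge1$. For $\beta\le\pi/2$ it follows that
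\begin{equation}
|\E\,\zeta(v)|\ge\sqrt{R\delta}\,\cos\beta . \label{eq:mean}
\end{equation}

Over all regions, the number of leaves is
\begin{equation}
O\!\left(N\delta^\gamma/m^D\right). \label{eq:leaves}
\end{equation}
A root costs $O(n)$ operations. So does the list of factors $e^{-id\cdot G(u_j)}$, which is common to all the nodes of a region. These costs are negligible, because $S^D\ge2^{-D}L^{3D/8}\ge 2^{-D}L^{9/8}$ and each root therefore has far more than $n$ leaves. Level $\ell$ has $2^{-D\ell}$ nodes per leaf, and each costs $O(4^\ell K)$. Since $D\ge3$, the tree costs $O(K)$ per leaf in ordinary arithmetic.

\emph{Packing.} The tree used for screening must cost $O(1)$ per leaf. We take for $K$ the largest power of two such that
\begin{equation}
36K\log_2K\le\tfrac1{10}\log_2L ,
\end{equation}
so that $K$ is of order $\Lambda/\ln\Lambda$, and we set $m=K/(2C_0)$. Let $\ell_0=\log_2K$. The levels $\ell\ge\ell_0$ are computed in ordinary arithmetic. Their cost per leaf is $O(\sum_{\ell\ge\ell_0}2^{-\ell}K)=O(1)$.

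At levels $\ell\le\ell_0$ we round the real and imaginary parts of every entry to multiples of $K^{-2}$. If one of them exceeds $K$ in absolute value, an overflow, the algorithm stops and reports a detection. An entry thus occupies at most $8\log_2K$ bits, and we pack $K$ entries in a word. Packing level $\ell_0$ costs $O(K^3/K^D)=O(1)$ per leaf.

In the steps below level $\ell_0$ we also round the phases $d\cdot G(u_j)$ to multiples of $2\pi/K$, modulo $2\pi$. We regard this rounding as part of the definition of eq.~(\ref{eq:step}), and so of $\tilde\varphi$. It adds only $\pi\ell_0/K=o(1)$ to $\beta$.

By eq.~(\ref{eq:step}), one word of a child is a function of $4K$ entries of the parent and $4K$ phases. These amount to at most $36K\log_2K$ bits. We tabulate this function, including its overflow indicator, in a table with at most $L^{1/10}$ entries. A node of level $\ell<\ell_0$ then costs $O(4^\ell)$ operations, and the total per leaf is $O(\sum_\ell2^{(2-D)\ell})=O(1)$.

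The rounding of entries has little effect. A rounded vector has at most $K^3$ entries, so each rounding moves it by at most $K^{-1/2}$ in Euclidean norm, and the later steps do not amplify this error. Until an overflow occurs, every stored vector is within
\begin{equation}
(1+\log_2K)\,K^{-1/2}\le1 \label{eq:round}
\end{equation}
of its exact value. The same bound holds for $\zeta(v)$, which is the inner product of $y$ with a unit vector.

\emph{The screen.} Define
\begin{equation}
\nu=2\gamma+2D+1,\qquad \sqrt\lambda=1+\sqrt{(\nu+D+1)\ln\Lambda}\,.
\end{equation}
We run the packed tree on the window $\delta_0$, the power of two with $16\lambda\le R\delta_0<32\lambda$. Each leaf is now a single word, and it contains $K^D$ points of a grid with spacing $a=1/(2C_0)$. We call the leaf \emph{flagged} if the stored word gives $|\zeta(v)|^2\ge\lambda$ at one or more of these points.

Within a region, this decision is the same function of the word for all leaves, because eq.~(\ref{eq:zeta}) involves only $v-v_0$. We store it in a second table. Building both tables takes $L^{1/10}\Lambda^{O(1)}$ operations per region, which is negligible. By eq.~(\ref{eq:leaves}) the whole screen costs
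\begin{equation}
O\!\left(N\delta_0^\gamma/K^D\right), \label{eq:screen}
\end{equation}
and this is the bound (\ref{eq:main}). If the number of flagged leaves ever exceeds a fraction $\Lambda^{-\nu}$ of the total number of leaves in all regions, the algorithm stops and reports a detection.

\emph{The follow-up.} Let $\delta_1\le1$ be the largest power of two with $R\delta_1\le4\Lambda$. Near the detection limit this is the whole observation. In all cases
\begin{equation}
R\delta_1\ge(1+\epsilon)\Lambda,\qquad 1\le\delta_1/\delta_0\le\Lambda .
\end{equation}
In each region we compute and store a second tree, on the window $\delta_1$ and in ordinary arithmetic. It has $\Lambda^{\gamma+1}\le K_1<2\Lambda^{\gamma+1}$ blocks per leaf and leaf size $m_1=K_1/\Lambda$. Its total cost is
\begin{equation}
O\!\left(N\delta_1^\gamma K_1/m_1^D\right)=O\!\left(N\delta_0^\gamma\,\Lambda^{1-\gamma(D-2)}\right).
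\end{equation}
This is smaller than (\ref{eq:screen}), since $\gamma(D-2)\ge D+1$.

In the coordinates of the second tree, a flagged leaf is a box with sides $m(\delta_1/\delta_0)^j$. We take a grid of spacing $1/\Lambda$ in the box (\ref{eq:box}) and evaluate the statistic $\zeta_1$ of the second tree at the grid points within one spacing of the flagged leaf. We report a detection if
\begin{equation}
|\zeta_1|^2\ge(1+\epsilon/2)\Lambda \label{eq:final}
\end{equation}
at one of them. There are $O(\Lambda^{\gamma+2D})$ such points and each costs $O(K_1)$, so a flagged leaf costs $O(\Lambda^\nu)$. At most a fraction $\Lambda^{-\nu}$ of the leaves is ever followed up. The follow-up is therefore also bounded by (\ref{eq:screen}), and the cost stated in Theorem~1 is proved.

\subsection{Sensitivity}\label{sensitivity}

In pure noise there are three ways to report a detection.

The first is an overflow. By eq.~(\ref{eq:round}), the first overflow requires an exact entry of modulus greater than $K-1$. There are fewer than $N^2$ entries, so this has probability at most $N^2e^{-(K-1)^2}$. It tends to zero because $K^2\gg\Lambda$.

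The second is an excess of flagged leaves. In the absence of overflow, a leaf is flagged only if an exact $|\zeta(v)|$ is at least $\sqrt\lambda-1$ at one of its grid points. This has probability at most
\begin{equation}
K^De^{-(\sqrt\lambda-1)^2}\le\Lambda^{-\nu-1}.
\end{equation}
By Markov's inequality, the flagged fraction exceeds $\Lambda^{-\nu}$ with probability at most $1/\Lambda$.

The third is the threshold (\ref{eq:final}). The follow-up grids have $O(N\Lambda^D)$ points in all. The probability that any of them crosses the threshold, whether or not it is visited, is $O(\Lambda^DN^{-\epsilon/2})$. The false alarm probability thus tends to zero.

Now let a signal of energy at least $R$ be present. If the algorithm stops early it reports a detection, so we may suppose that it does not. At the nearest grid point in the leaf that contains the signal, $\beta\le1+o(1)<\pi/3$. Equation~(\ref{eq:mean}) gives $|\E\zeta|\ge2\sqrt\lambda$. Allowing for rounding, this leaf fails to be flagged with probability at most $e^{-(\sqrt\lambda-1)^2}$, which tends to zero.

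If the leaf is flagged, the follow-up visits the grid point nearest to the signal. There $\beta=O(1/\Lambda)$, so
\begin{equation}
|\E\zeta_1|^2\ge\left(1-o(1)\right)(1+\epsilon)\Lambda .
\end{equation}
The noise in $\zeta_1$ has unit variance, and (\ref{eq:final}) fails with probability tending to zero. We add the two failure probabilities, so no independence between the stages is needed. This completes the proof of Theorem~1.

The beam pattern does not change the result at $R=(1+\epsilon)\Lambda$, where $\delta_1=1$. Let the signal be multiplied by
\begin{equation}
A(t)=\alpha_1b_1(\theta,t)+\alpha_2b_2(\theta,t),\qquad \int_0^1|A|^2dt=1,
\end{equation}
with unknown complex $\alpha_1,\alpha_2$ and smooth functions $b_1,b_2$ that are linearly independent for every $\theta$ \cite{JKS}. The admissible $A$ form a compact set in $C^1[0,1]$. There are consequently finitely many dyadic times $t_j<1$, and an $A_0>0$, such that every $A$ has $|A(t_j)|\ge A_0$ for some $j$.

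We run the screen on each window $[t_j,t_j+\delta_0]$, with $\delta_0$ enlarged by a fixed power of two greater than $2/A_0^2$. On the favorable window $A$ is constant up to $O(\delta_0)$, so we again have $|\E\zeta|\ge2\sqrt\lambda$. A flagged leaf is a parallelepiped in the follow-up coordinates, with the same bound on its volume and with widths at least one, so the count of grid points is unchanged. In the follow-up we replace $|\zeta_1|^2$ by the squared norm of the projection of $y$ on the span of the two vectors $b_\mu(\theta_0,u_k)e^{i(v-v_0)\cdot G(u_k)}$. This is the $\mathcal F$-statistic. It captures a fraction $1-o(1)$ of the energy and has the noise tail $(1+x)e^{-x}$, so the error probabilities still tend to zero.

\section{Comparison with other searches}\label{comparison}

We compare Theorem~1 with lower bounds for whole classes of methods, so that the outcome does not depend on how they are tuned. Lower bounds require the parameters to be resolvable. We assume that, for some $\theta\in\PP$,
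\begin{equation}
\det\left[\partial_t^j\nabla_\theta\Phi(\theta,t)\right]_{j=1,\dots,D}\ne0\qquad\text{for all }t\in[0,1]. \label{eq:nd}
\end{equation}
By continuity there is a cube $\PP_0\subset\PP$ such that any average of these matrices over points of $\PP_0$ has a uniformly bounded inverse, for $t$ in a neighborhood of $[0,1]$.

The all-sky model (\ref{eq:star}) satisfies this assumption. Take $\dot f=0$ and $\mathbf n$ along the earth's axis $z$. Up to constant factors, the components of $\nabla_\theta\Phi$ are $\tau$, $\tau^2$, $r_x$ and $r_y$. The determinant is then a nonzero multiple of $r_x'''r_y''''-r_y'''r_x''''$, where primes are derivatives with respect to $\tau$. At mid-latitudes the rotation contributes about $2\times10^{-6}\,{\rm m\,s^{-3}}$ to $\mathbf r'''$ and the orbit about $10^{-9}\,{\rm m\,s^{-3}}$, and the rotation dominates $\mathbf r''''$ even more strongly. The determinant is thus close to its nonzero value for uniform circular motion.

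We write $\E_0$ and $P_0$ for expectation and probability in pure noise, and $|E|$ for the volume of a set of parameters. A statistic $Y$ with $\E_0Y=0$ and $\E_0|Y|^2=1$ \emph{covers} $\theta$ if the signal $\theta$ shifts its mean by at least one in modulus, for some $\phi_0$. A \emph{channel} is a complex linear functional of the data, fixed in advance.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume eq.~(\ref{eq:nd}), let $R\ge1$, and fix $\eta>0$.}

(a) \emph{Suppose that $M$ statistics, each a polynomial of degree at most $\gamma+1$ in the data and their conjugates, together cover half of $\PP_0$. Then $M\ge N/(CR^{\gamma+1+\eta})$. If the degrees are at most two, then $M\ge N/(CR^{\gamma+\eta})$.}

(b) \emph{Suppose that a search holds a list of unit-norm filters, chosen from the data in a fixed window of length $\delta=1/(8R)$. Suppose that, for each signal $\theta\in\PP_0$, the list contains with probability at least $1/2$ a filter $w$ with $|\langle w,s_\theta\rangle|^2\ge\delta/4$. Then its mean length in noise is at least $N/(CR^{\gamma+\eta})$.}

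(c) \emph{Suppose that a screen consists of $M$ tests, and that test $i$ passes on a set $F_i\subset\PP_0$ which is an arbitrary measurable function of at most $B$ channels. Suppose that $\sum_i\E_0|F_i|\le|\PP_0|/8$, and that a signal drawn uniformly from $\PP_0$ lies in $\bigcup_iF_i$ with probability at least $1/2$. Then}
\begin{equation}
M\ge\frac{N}{C\,R^{\gamma+\eta}B^D}.
\end{equation}

(d) \emph{If $R\le(1-\epsilon)\Lambda$, then for every test the false alarm probability and the largest false dismissal probability add up to at least $1-o(1)$.}
\medskip

\subsection{Response of a statistic}

For a positive compact operator $Q$ on $L^2[0,1]$, let $\rho_Q(\theta)=\langle s_\theta,Qs_\theta\rangle$. Theorem~2 follows from two estimates.

\medskip\noindent\textbf{Lemma.} \emph{For $p>\gamma$, $k>\gamma+1$ and $\theta'\in\PP_0$,}
\begin{align}
\int_{\PP_0}\rho_Q^p\,d\theta&\le\frac CN\left(\Tr Q^{p/D}\right)^D, \label{eq:L1}\\
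\int_{\PP_0}|\langle s_{\theta'},s_\theta\rangle|^k\,d\theta&\le\frac CN . \label{eq:L2}
\end{align}
\medskip

These are estimates of Fourier restriction type. When the phase is linear in $\theta$, the rank-one case of (\ref{eq:L1}) is contained in Drury's theorem \cite{Drury}, and the exponent in (\ref{eq:L2}) is known from \cite{ACK,BGGIST}. Operator versions were developed for hypersurfaces in \cite{FS} and studied for curves in \cite{CDH}. We need a phase that is nonlinear in $\theta$, and give a direct proof based on the broad and narrow decomposition of \cite{BG}.

\emph{Separated intervals.} Fix a large integer $W$. Let $J$ be an interval of length $\delta$ starting at $t_0$. Cut it into $W$ equal parts, and let $I_1,\dots,I_D$ be pairwise non-adjacent parts. Put $\omega_\theta=\bigotimes_i1_{I_i}s_\theta$. We claim that, for $\delta$ smaller than a constant depending on $W$,
\begin{equation}
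\int_{\PP_0}|\langle\omega_\theta,h\rangle|^2d\theta\le C_W\,\frac{\delta^{D-\gamma}}{N}\,\|h\|^2\qquad\text{for all }h\in L^2(I_1\times\dots\times I_D). \label{eq:multi}
\end{equation}

Choose smooth cutoffs $\chi_i$, at scale $\delta/W$, equal to one on $I_i$ and supported within $\delta/(4W)$ of it. Replacing $1_{I_i}$ by $\chi_i$ does not change the left side. By Schur's test it suffices to bound the integral over $\theta'$ of the modulus of the kernel
\begin{equation}
\mathcal K(\theta,\theta')=\prod_{i=1}^D\int\chi_i^2\,e^{i\psi}dt,\qquad \psi(t)=L\Phi(\theta,t)-L\Phi(\theta',t).
\end{equation}
Let $H=\max_{1\le j\le D}\delta^j|\psi^{(j)}(t_0)|$. We have $\psi=\xi\cdot\bar g$, where $\xi=L(\theta-\theta')$ and $\bar g$ is the average of $\nabla_\theta\Phi$ along the segment from $\theta'$ to $\theta$. The choice of $\PP_0$ has two consequences. First, $|\xi|\le C\delta^{-D}H$. Second, the map from $\theta'$ to $(\psi'(t_0),\dots,\psi^{(D)}(t_0))$ is injective, with Jacobian at least $N/C$ in modulus. Hence
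\begin{equation}
|\{\theta':H\le x\}|\le Cx^D\delta^{-\gamma}/N. \label{eq:vol}
\end{equation}

In the variable $u=(t-t_0)/\delta$, the derivative $d\psi/du$ is a polynomial of degree less than $D$, whose largest coefficient is comparable to $H$, plus a remainder $O(\delta H)$. All higher derivatives are $O(H)$. The polynomial has at most $D-1$ complex roots, and the supports of the $\chi_i$ are at least $1/(2W)$ apart in $u$. One of the supports is therefore at distance at least $1/(4W)$ from every root.

On that support $|u-z|\ge(1+|z|)/C_W$ for each root $z$, so the polynomial has modulus at least $H/C_W$. For small $\delta$ the same is true of $d\psi/du$. Integrating by parts $D+1$ times in the corresponding factor gives
\begin{equation}
|\mathcal K|\le C_W\,\delta^D(1+H)^{-D-1}.
\end{equation}
Summing over dyadic ranges of $H$ with eq.~(\ref{eq:vol}) proves (\ref{eq:multi}).

\emph{Recursion over scales.} Let $q=p/D\ge1$, with $p$ otherwise free for the moment. Define $Q_J=1_JQ1_J$ and $a_J(\theta)=\|Q^{1/2}1_Js_\theta\|$. Then $a_J\le\sum_Ia_I$, where $I$ runs over the $W$ parts of $J$.

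Call a part significant if its $a_I$ is at least $1/W$ times the largest one. If at most $2D-2$ parts are significant, then $a_J\le2D\max_Ia_I$. Otherwise there are $D$ pairwise non-adjacent significant parts, and $a_J\le W^2\prod_ia_{I_i}^{1/D}$. In both cases
\begin{equation}
a_J^{2p}\le\kappa\sum_Ia_I^{2p}+W^{4p}\sum_{I_1,\dots,I_D}\ \prod_ia_{I_i}^{2q},\qquad \kappa=(2D)^{2p}, \label{eq:bn}
\end{equation}
where the last sum is over non-adjacent parts.

With $V=\bigotimes_iQ_{I_i}$, Jensen's inequality gives
\begin{equation}
\prod_ia_{I_i}^{2q}=\langle\omega_\theta,V\omega_\theta\rangle^q\le\delta^{p-D}\langle\omega_\theta,V^q\omega_\theta\rangle .
\end{equation}
We apply (\ref{eq:multi}) to each eigenvector of $V$, and use the pinching inequality $\sum_I\Tr Q_I^q\le\Tr Q_J^q$. The last term of (\ref{eq:bn}) then has integral at most $C_W\delta^{p-\gamma}N^{-1}(\Tr Q_J^q)^D$.

We start from a fixed fine partition of $[0,1]$ and iterate. After reaching intervals of length $W^{-j}$, the remaining term is $O(\kappa^jW^{j(1-p)}\|Q\|^p)$, which tends to zero if $W$ is large. We obtain
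\begin{equation}
\int_{\PP_0}\rho_Q^p\,d\theta\le\frac{C_W}N\sum_{j\ge0}\kappa^jW^{-j(p-\gamma)}\sum_{|J|=W^{-j}}\left(\Tr Q_J^q\right)^D. \label{eq:series}
\end{equation}
By pinching, the inner sum is at most $(\Tr Q^q)^D$. If $p>\gamma$ the series converges for large $W$, which proves (\ref{eq:L1}).

For (\ref{eq:L2}), let $Q$ be the projection on $s_{\theta'}$ and let $p=k/2$. Then $q\ge1$, because $\gamma+1\ge2D$. Since $\Tr Q_J^q=|J|^q$, the inner sum is $W^{j(1-p)}$. The series becomes $\sum_j\kappa^jW^{-j(k-\gamma-1)}$, which converges for large $W$. The lemma is proved.

\subsection{Bounds on the cost}

We prove Theorem~2, with $p=\gamma+\eta$ and $k=\gamma+1+\eta$. We denote by $\mathcal L_\theta$ the likelihood ratio of the signal $\theta$ to pure noise.

\emph{Part (a).} For the first claim we use the Hermite expansion of $\mathcal L_\theta$, as in the low-degree method \cite{KWB}. From
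\begin{equation}
\E_0\mathcal L_\theta\mathcal L_{\theta'}=\exp\left[2R\,{\rm Re}\,\langle e^{i\phi_0}s_\theta,e^{i\phi_0'}s_{\theta'}\rangle\right], \label{eq:LL}
\end{equation}
the components of degree $j$ have an inner product of modulus at most $(2R|\langle s_\theta,s_{\theta'}\rangle|)^j/j!$.

Let $E\subset\PP_0$ be the set covered by $Y$. For each $\theta\in E$, choose $\phi_0$ and a factor of unit modulus that make $\E_0[Y\mathcal L_\theta]$ real and at least one. Only the degrees $1,\dots,\gamma+1$ contribute to this expectation. We average over $E$ and apply the Cauchy--Schwarz inequality, and then H\"older's inequality with (\ref{eq:L2}):
\begin{equation}
1\le\sum_{j=1}^{\gamma+1}\frac{(2R)^j}{j!\,|E|^2}\int_E\!\int_E|\langle s_\theta,s_{\theta'}\rangle|^j\,d\theta\,d\theta'\le\exp\left[2R\left(\frac{C}{N|E|}\right)^{1/k}\right]-1 .
\end{equation}
Thus $|E|\le CR^k/N$, and the bound on $M$ follows.

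If $Y$ has degree at most two, its mean is a sum of five terms. Two are $\sqrt R$ times a linear form in $s_\theta$ or $\bar s_\theta$, of norm at most one. Three are $R$ times a bilinear form in these functions, of Hilbert--Schmidt norm at most one. By the polar decomposition and the Cauchy--Schwarz inequality, each term is bounded in modulus by $(R\rho_{Q})^{1/2}$ or by $R(\rho_{Q}\rho_{Q'})^{1/2}$, with positive operators whose squares have trace at most one.

A covered $\theta$ therefore has $R\rho_Q(\theta)\ge1/25$ for one of a bounded number of such operators. Since $p/D>2$, we have $\Tr Q^{p/D}\le1$. Equation~(\ref{eq:L1}) and Chebyshev's inequality give $|E|\le CR^p/N$.

\emph{Part (b).} The signal energy in the window is $1/8$, so the laws of those data with and without the signal are within $(8\pi)^{-1/2}<1/4$ in total variation. In pure noise, the list thus contains a matching filter for any given $\theta$ with probability at least $1/4$. The mean volume matched is at least $|\PP_0|/4$. By (\ref{eq:L1}) for a projection of rank one, a single filter matches a volume of at most $C\delta^{-p}/N$.

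\emph{Part (c).} Let $\Pi_i$ be the orthogonal projection on the filters that define the channels of test $i$. The signal energy in these channels is $\sigma=R\rho_{\Pi_i}(\theta)$. In the presence of the signal, their log-likelihood ratio is Gaussian with mean $\sigma$ and variance $2\sigma$. It exceeds $\ln2$ with probability at most $C\sigma^p$: for $\sigma\le1$ this is Markov's inequality for the moment of order $2p$, and for $\sigma>1$ it is trivial. Splitting according to whether the likelihood ratio exceeds two, we find
\begin{equation}
P_\theta(\theta\in F_i)\le2P_0(\theta\in F_i)+CR^p\rho_{\Pi_i}(\theta)^p .
\end{equation}
We sum over $i$, integrate over $\PP_0$, and use (\ref{eq:L1}) with $\Tr\Pi_i^{p/D}\le B$. The result is
\begin{equation}
\tfrac12|\PP_0|\le\tfrac14|\PP_0|+CMR^pB^D/N .
\end{equation}

\emph{Part (d).} This is the standard threshold for many nearly orthogonal signals (see, e.g., \cite{ADH}); we include the argument. By (\ref{eq:L2}), the signals whose overlap with a given one exceeds $\Lambda^{-2}$ occupy a volume of at most $C\Lambda^{2k}/N$. Choosing points one after another, we obtain $N'=N^{1-o(1)}$ signals whose mutual overlaps are at most $\Lambda^{-2}$.

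With $\phi_0=0$, their likelihood ratios are $\mathcal L_i=\exp(\sqrt{2R}\,Y_i-R)$, where each $Y_i$ is a standard normal variable in noise. Let $\tilde{\mathcal L}_i$ equal $\mathcal L_i$ if $Y_i\le\sqrt{2R}+\Lambda^{1/4}$, and zero otherwise. Then $\E_0\tilde{\mathcal L}_i\to1$ and
\begin{equation}
\E_0\tilde{\mathcal L}_i^2\le e^{R+O(\Lambda^{3/4})}=o(N'),\qquad \E_0\tilde{\mathcal L}_i\tilde{\mathcal L}_j\le e^{2R/\Lambda^2}\to1\quad(i\ne j),
\end{equation}
where the second bound uses eq.~(\ref{eq:LL}). The average of the $\tilde{\mathcal L}_i$ therefore tends to one in mean square, and the average of the $\mathcal L_i$ tends to one in mean. The uniform mixture of these signals is asymptotically indistinguishable from noise. This completes the proof of Theorem~2.

\subsection{Discussion}

Stack-slide, cross-correlation and loosely coherent statistics are quadratic, and fall under the second claim of Theorem~2(a). A Hough count with a fixed peak threshold obeys the same bound. Indeed, a signal raises the probability of a peak by at most its energy in that bin, so the normalized response of the count is at most a constant times that of the summed power. The power in a frequency bin of the final spectrum of \cite{Syl} has degree eight, and that of \cite{Tinto,RDT} has degree four. Both fall under the first claim, whatever the shifts, filters and segment lengths. Theorem~2(b) applies to the candidate list of a coherent pruning search.

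Each of these methods spends at least one operation on each statistic or list entry. For the all-sky search with one spin-down parameter, at $R=(1+\epsilon)\Lambda$, the costs are as follows.
\begin{center}
\begin{tabular}{ll}
\hline\hline
Method & Operations\\
\hline
Stack-slide, Hough, other quadratic statistics\qquad & at least $N/\Lambda^{10+o(1)}$\\
Coherent pruning & at least $N/\Lambda^{10+o(1)}$\\
Products and other statistics of degree $\le11$ & at least $N/\Lambda^{11+o(1)}$\\
This paper & at most $N/\Lambda^{14-o(1)}$\\
\hline\hline
\end{tabular}
\end{center}
The ordering survives if the other methods are allowed to pack $\Lambda$ statistics into each operation.

The comparison can also be made at equal cost. With the budget in the last line, our algorithm detects signals whose amplitude is within any fixed factor greater than one of the limit in Theorem~2(d). Quadratic statistics and pruning need amplitudes larger by $\Lambda^{1/5-o(1)}$, and product statistics by $\Lambda^{3/22-o(1)}$. These conclusions hold for a frequency band of any fixed fractional width. In particular, narrowing the band in this sense does not let the product algorithm of \cite{Syl} catch up with Theorem~1.

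Theorem~2(c) shows how much is left to gain from a better choice of nonlinearity. Apart from rounding, our screen is of the type considered there, with $B=K$. Its number of tests exceeds the lower bound by a factor $O(R^\eta(\ln\Lambda)^\gamma)$, for any $\eta>0$. A table with at most $N$ entries can be addressed by only $O(\Lambda)$ quantized channels. At the detection limit, the exponent $\gamma+D=14$ is therefore the best possible for a screen of this kind.

The results have definite limits. The improvement is a power of $\ln N$, as are the gains of all the methods in the table at this sensitivity, and we have not obtained a cost $N^{1-\alpha}$ with fixed $\alpha>0$. The lower bounds concern the stated classes and not every conceivable algorithm. We have assumed stationary Gaussian noise without gaps, and have counted a memory access as one operation. Finally, our constants were chosen to keep the proofs short, and they give useful table sizes only for values of $L$ far beyond those of present detectors. Even a table with $2^{32}$ entries holds only sixteen complex channels at one bit per quadrature. We have made no simulations, and whether a tuned version is faster than existing pipelines at present sizes remains open.

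\begin{thebibliography}{99}
\bibitem{JKS} P. Jaranowski, A. Kr\'olak, and B. F. Schutz, Phys. Rev. D {\bf 58}, 063001 (1998).
\bibitem{O4} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.14168 (2026).
\bibitem{BC} P. R. Brady and T. Creighton, Phys. Rev. D {\bf 61}, 082001 (2000).
\bibitem{Hough} B. Krishnan {\it et al.}, Phys. Rev. D {\bf 70}, 082001 (2004).
\bibitem{CC} S. Dhurandhar, B. Krishnan, H. Mukhopadhyay, and J. T. Whelan, arXiv:0712.1578 (2007).
\bibitem{Dergachev} V. Dergachev, arXiv:1003.2178 (2010); arXiv:1807.02351 (2018).
\bibitem{CGK} C. Cutler, I. Gholami, and B. Krishnan, Phys. Rev. D {\bf 72}, 042004 (2005).
\bibitem{MBR} N. Meinshausen, P. Bickel, and J. Rice, arXiv:0712.1663 (2007).
\bibitem{PS} R. Prix and M. Shaltev, arXiv:1201.4321 (2012).
\bibitem{KZ} P. Kumar and B. Zackay, arXiv:2607.07700 (2026).
\bibitem{Syl} J. Sylvestre, gr-qc/0102019 (2001).
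\bibitem{Tinto} M. Tinto, Universe {\bf 7}, 486 (2021).
\bibitem{RDT} H. Raj, S. Dhurandhar, and M. Tinto, Universe {\bf 11}, 168 (2025), arXiv:2505.18721.
\bibitem{CDY} E. Cand\`es, L. Demanet, and L. Ying, Multiscale Model. Simul. {\bf 7}, 1727 (2009).
\bibitem{FourR} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod, and I. A. Faradzev, Dokl. Akad. Nauk SSSR {\bf 194}, 487 (1970).
\bibitem{KOR} E. Kushilevitz, R. Ostrovsky, and Y. Rabani, SIAM J. Comput. {\bf 30}, 457 (2000).
\bibitem{Drury} S. W. Drury, Ann. Inst. Fourier {\bf 35}, 117 (1985).
\bibitem{ACK} G. I. Arkhipov, V. N. Chubarikov, and A. A. Karatsuba, {\it Trigonometric Sums in Number Theory and Analysis} (de Gruyter, Berlin, 2004).
\bibitem{BGGIST} L. Brandolini, G. Gigante, A. Greenleaf, A. Iosevich, A. Seeger, and G. Travaglini, J. Geom. Anal. {\bf 17}, 15 (2007).
\bibitem{FS} R. L. Frank and J. Sabin, arXiv:1404.2817 (2014).
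\bibitem{CDH} J.-C. Cuenin, J. Denson, and J. Hickman, arXiv:2610.02596 (2026).
\bibitem{BG} J. Bourgain and L. Guth, Geom. Funct. Anal. {\bf 21}, 1239 (2011).
\bibitem{KWB} D. Kunisky, A. S. Wein, and A. S. Bandeira, arXiv:1907.11636 (2019).
\bibitem{ADH} E. Arias-Castro, D. L. Donoho, and X. Huo, IEEE Trans. Inf. Theory {\bf 51}, 2402 (2005).
\end{thebibliography}
\end{document}
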